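\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=red,citecolor=red]{hyperref}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\numberwithin{equation}{section}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\bb}{{\mathbf b}}
\newcommand{\bu}{{\mathbf u}}
\newcommand{\bv}{{\mathbf v}}
\newcommand{\na}{\nabla}
\newcommand{\pa}{\partial}
\newcommand{\de}{\Delta}
\newcommand{\ep}{\epsilon}
\newcommand{\cL}{\mathcal L}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{defn}{Definition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{pro}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{rmk}{Remark}[section]

\begin{document}

\title[Suppressing chemotactic blow-up by harmonic flows]{Suppressing chemotactic blow-up by harmonic flows:\\ the optimal order of the amplitude}
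\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Patlak-Keller-Segel equation on the plane, advected by the gradient of a harmonic polynomial of degree $q+1\geq2$. We show that every such flow, once its amplitude is large, prevents blow-up for any given integrable initial density, and we find how large the amplitude must be. Consider data of mass at most $M$, $M\geq9\pi$, and density at most $\rho$. For the linear strain flow the threshold amplitude is of exact order $\rho\log M$. For homogeneous flows with $q\geq2$ it is of exact order $\rho^{(q+1)/2}$, so that a single amplitude works for all masses. This proves, in a strong form, a conjecture of He and Tadmor on higher-degree harmonics.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
A population of cells with density $n(x,t)\geq0$, which diffuses, follows its own chemical signal $c$, and is carried by a fluid with velocity $\bb$, is described by the Patlak-Keller-Segel (PKS) equation
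\begin{equation}\label{PKS}
\pa_tn+\na\cdot(n\na c)+\bb\cdot\na n=\de n,\qquad \na c=\na K*n,\quad K(x)=-\frac1{2\pi}\log|x|,\quad x\in\rr^2,
\end{equation}
with $n(\cdot,0)=n_0$. We write $|f|_p$ for the $L^p$-norm and $M:=|n_0|_1$ for the initial mass. In a fluid at rest, solutions with finite second moment are global if $M\leq8\pi$ and blow up if $M>8\pi$ \cite{JL,BDP,BCM}. On the torus, blow-up can be prevented by strong mixing flows \cite{KX,IXZ} and by strong shear flows \cite{BH}.

On the plane, numerical evidence that the strain flow $\bb=A(-x_1,x_2)$ prevents blow-up was given in \cite{KJCY}. He and Tadmor \cite{HT} proved this for large $A$ when $M<16\pi$ and the datum is symmetric about the $x_1$-axis and sufficiently separated from it. They conjectured that flows $\bb=\na H$, with $H$ harmonic of higher degree, have a similar effect and admit still larger masses. The closest result to ours is due to He, Tadmor and Zlato\v s \cite{HTZ}, who removed the restrictions on mass and shape: if $n_0\in L^1\cap H^2$ has finite second moment, the solution stays bounded for $A\geq A_0(\|n_0\|_{L^1\cap H^2})$. Their theorem gives no lower bound on the amplitude that is needed, and its extension to other flows assumes at most linear growth, which excludes the higher harmonics. For the Couette flow, Chen, Wang and Yang \cite{CWY} found an explicit sufficient amplitude and asked for the optimal one. We know of no earlier two-sided estimate of this kind.

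\subsection{Harmonic flows of arbitrary degree}
Let $z=x_1+ix_2$, and let $F$ be a complex polynomial of degree $q+1\geq2$. We take
\begin{equation}\label{flow}
\bb=\na H,\qquad H=\operatorname{Re}F,\qquad b_1-ib_2=F'(z)=a\prod_{j=1}^q(z-z_j),\qquad A:=|a|,
\end{equation}
and call $A$ the \emph{amplitude}. An entire function that tends to infinity is a polynomial, so these are all the stationary harmonic flows with $|\bb(x)|\to\infty$ as $|x|\to\infty$. The \emph{model flow} of degree $q$ is given by $F'=-Az^q$. For $q=1$ it is the strain flow, and every flow \eqref{flow} with $q=1$ reduces to it by a translation and a rotation.

\begin{thm}\label{thm:main}
There are an absolute constant $\ep_0>0$ and constants $C_q$, depending only on $q$, with the following property. Let $0\leq n_0\in L^1(\rr^2)$, and let $\rho>0$ be any number such that
\begin{equation}\label{level}
\int_{\rr^2}(n_0-\rho)_+\,dx\leq\ep_0.
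\end{equation}
Assume that the flow \eqref{flow} satisfies one of the conditions
\begin{enumerate}
\item[(i)] $q\geq2$ and $A\geq C_q\,\rho^{(q+1)/2}$;
\item[(ii)] $q=1$ and $A\geq C_1\,\rho\log(e+M)$;
\item[(iii)] $q=1$ and $A\geq C_1\,p\,|n_0|_p^{p/(p-1)}$ for some $2\leq p<\infty$.
\end{enumerate}
Then \eqref{PKS} has a global weak solution, and for some $C,\gamma>0$,
\begin{equation}\label{decay}
|n(t)|_\infty\leq Ct^{-1}e^{-\gamma t},\qquad t>0.
\end{equation}
If $n_0\in L^\infty$, the solution is unique and bounded up to $t=0$.
\end{thm}

Every $n_0\in L^1$ satisfies \eqref{level} for some $\rho$, and for bounded data one may take $\rho=|n_0|_\infty$. No moment, regularity or symmetry is assumed. Conditions (i) and (iii) do not involve the mass. The next theorem shows that the three conditions are optimal up to the constants.

\begin{thm}\label{thm:blowup}
Let $\bb$ be the model flow and let $\rho>0$. In each of the following cases there is a datum $n_0\in C_c^\infty(\rr^2)$ of mass $M$, with $0\leq n_0\leq\rho$, whose solution blows up in finite time:
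\begin{enumerate}
\item[(a)] $q=1$, $M>8\pi$ and $A<\frac\rho2\big(1-\frac{8\pi}M\big)$;
\item[(b)] $q=1$, $A\geq\rho$ and $M\geq C_0(A/\rho)^5e^{2A/\rho}$, where $C_0\geq16\pi$ is an absolute constant;
\item[(c)] $q\geq2$, $M=9\pi$ and $A\leq c_q\rho^{(q+1)/2}$, where $c_q>0$ depends only on $q$.
\end{enumerate}
\end{thm}

Let $A_q(M,\rho)$ be the supremum of the amplitudes of the model flow for which some datum with $|n_0|_1\leq M$ and $|n_0|_\infty\leq\rho$ blows up. For large $M$, case (b) applies with $2A/\rho=\log M-5\log\log M-\log C_0$, and case (a) covers the remaining bounded range of $M\geq9\pi$. The two theorems therefore give the following.

\begin{cor}\label{cor}
Uniformly in $M\geq9\pi$ and $\rho>0$,
\[
A_1(M,\rho)\asymp\rho\log M,\qquad\qquad A_q(M,\rho)\asymp_q\rho^{(q+1)/2}\quad(q\geq2).
\]
Moreover, $A_1(M,\rho)\geq\big(\frac12-o(1)\big)\rho\log M$ as $M\to\infty$.
\end{cor}

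Several remarks are in order.

\begin{rmk}[On the critical mass]
Fix the density $\rho$. The largest mass that is always safe in the strain flow grows exponentially in $A/\rho$. For $q\geq2$ it becomes infinite at a finite amplitude. The second statement contains the conjecture of \cite{HT} for stationary flows.
\end{rmk}

\begin{rmk}[Where the logarithm comes from]
Heuristically, aggregation needs a time $1/\rho$ to act, while the strain flow needs a time of order $A^{-1}\log M$ to dilute a mass $M$. The proof in \cite{HTZ} compares $n$ with a passive scalar, with an error bound that carries a factor $M$. To reach $\log M$ we keep $\na c$ in the linear operator, where only its increments matter.
\end{rmk}

\begin{rmk}[Escape of mass]
For $q\geq2$ the flow carries particles to infinity in finite time, and we shall see that $|n(t)|_1\to0$. This is not the result of a chosen boundary condition at infinity: solutions are unique in the usual energy class (propositions \ref{pro:lin} and \ref{pro:max}).
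\end{rmk}

\begin{rmk}[The factor $p$]
Take $A=1$, $\rho=1/p$ and $M=C_0p^5e^{2p}$ in case (b). The resulting datum blows up, and $p|n_0|_p^{p/(p-1)}\leq M^{1/(p-1)}$ is bounded uniformly in $p\geq2$. Hence the factor $p$ in (iii) has the optimal order.
\end{rmk}

\begin{rmk}[What remains open]
We do not determine the limit of $A_1/(\rho\log M)$ as $M\to\infty$, nor the order of $A_q$ as $M\downarrow8\pi$.
\end{rmk}

Section 2 states the local theory, whose proofs are given in the appendix. Section 3 proves the two theorems.

\section{Local existence}
\subsection{Weak formulation}
\begin{defn}
A weak solution on $[s,T]$ is a nonnegative $n\in L^\infty(s,T;L^1\cap L^\infty)\cap L^2(s,T;H^1)$ such that, for all $\varphi\in C_c^\infty(\rr^2)$,
\begin{equation}\label{weak}
\frac d{dt}\int\varphi n\,dx=\int(\de\varphi+\bb\cdot\na\varphi)n\,dx-\frac1{4\pi}\iint\frac{(\na\varphi(x)-\na\varphi(y))\cdot(x-y)}{|x-y|^2}n(x)n(y)\,dxdy.
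\end{equation}
For unbounded $n_0$ we require this on every $[s,T]$ with $s>0$, and that $n(t)\to n_0$ in distributions as $t\downarrow0$.
\end{defn}
Such a function is continuous in time with values in $L^2_{loc}$, and \eqref{weak} extends to Schwartz functions $\varphi$. The equation is invariant under
\begin{equation}\label{scaling}
n\mapsto\lambda^2n(\lambda x,\lambda^2t),\qquad\bb\mapsto\lambda\bb(\lambda x),\qquad A\mapsto\lambda^{q+1}A,
\end{equation}
which preserves the mass. We also record the bathtub estimate
\begin{equation}\label{bathtub}
|\na K*n|_\infty\leq\big(|n|_1|n|_\infty/\pi\big)^{1/2}.
\end{equation}

\subsection{The linear equation and local existence theorems}
Given $0\leq m\in L^\infty_t(L^1\cap L^\infty)$, put
\[
\bu:=\na K*m,\qquad\cL:=\de+(\bb+\bu)\cdot\na,\qquad I(s,t):=\int_s^t|m(r)|_\infty\,dr.
\]
Thus $\na\cdot(\bb+\bu)=-m$. Consider the linear equation
\begin{equation}\label{lin}
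\pa_tf+\na\cdot\big((\bb+\bu)f\big)=\de f,\qquad t>s.
\end{equation}
We regularize it by solving the Dirichlet problem in the disc $\{|x|<N\}$. The solution, extended by zero, is denoted by $f^N$.

\begin{pro}[Linear evolution]\label{pro:lin}
For $f(s)\in L^1\cap L^\infty$, equation \eqref{lin} has exactly one solution $f(t)=P_{s,t}f(s)$ in $L^2(s,T;H^1)$. If $f(s)\geq0$, then $0\leq f^N\uparrow f$, and
\begin{equation}\label{test}
\frac d{dt}\int\varphi f^N dx\leq\int f^N\cL\varphi\,dx\qquad\text{for all }0\leq\varphi\in C^2(\rr^2).
\end{equation}
With $I=I(s,t)$, $1\leq p\leq r\leq\infty$, and an absolute constant $C_*$,
\begin{gather}
\|P_{s,t}\|_{p\to p}\leq e^{(1-1/p)I},\qquad2\int_s^t|\na f|_2^2\leq e^I|f(s)|_2^2,\label{Lp}\\
\|P_{s,t}\|_{p\to r}\leq C_*(t-s)^{\frac1r-\frac1p}\qquad\text{if }I\leq1.\label{nash}
\end{gather}
The same bounds hold for $f^N$, and
\begin{equation}\label{energy}
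\frac d{dt}\big(e^{-I}|f^N|_2^2\big)\leq-2e^{-I}|\na f^N|_2^2.
\end{equation}
\end{pro}

\begin{pro}[Maximal solutions]\label{pro:max}
For $0\leq n_0\in L^1\cap L^\infty$ there is a unique maximal weak solution of \eqref{PKS}, defined on $[0,T^*)$, and it is unbounded if $T^*<\infty$. It satisfies $n(t)=P_{s,t}n(s)$ with $m=n$, so its mass does not increase. If $|n(s)|_\infty\leq\rho$, then $T^*\geq s+1/\rho$ and
\begin{equation}\label{maxp}
|n(t)|_\infty\leq\frac\rho{1-\rho(t-s)},\qquad s\leq t<s+1/\rho.
\end{equation}
In particular, $n\leq2\rho$ and $I(s,t)\leq\log2$ for $s\leq t\leq s+1/(2\rho)$.
\end{pro}

\begin{pro}[Unbounded data]\label{pro:L1}
Let $0\leq n_0\in L^1$. Suppose that the solutions with data $\min\{n_0,j\}$, $j\in\mathbb N$, are global and satisfy \eqref{decay} with $C,\gamma$ independent of $j$. Then there is a global weak solution with datum $n_0$ that satisfies \eqref{decay}.
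\end{pro}

\section{Proof of the main results}
\subsection{The plan in four steps}
The hypotheses of theorem \ref{thm:main} pass from $n_0$ to $\min\{n_0,j\}$. By proposition \ref{pro:L1} we may therefore assume that $n_0$ is bounded, provided our estimates do not use $|n_0|_\infty$. From now on $\bu$, $\cL$, $I$ and $P_{s,t}$ refer to $m=n$.

The \emph{first step} turns \eqref{level} into an $L^\infty$ bound that does not depend on the flow. It uses the truncation idea of \cite{JL}. The \emph{second step} treats $q\geq2$. A bounded function of $H$ serves as a Lyapunov function, in the manner of Khasminskii's explosion test \cite{Kh}, and shows that the mass is halved at a rate which grows with the mass. The \emph{third step} treats $q=1$ by a Lyapunov function for the separation of two particles, a device familiar from stochastic flows \cite{BS}. In both cases the flow must finish its work before aggregation acts, as in \cite{KX,IXZ,HTZ}.

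The \emph{fourth step} proves theorem \ref{thm:blowup}. We build an elliptical patch that collapses to a point in spite of the strain. Such patches go back to Kida \cite{Kida} for vortices in a strain field; for aggregation without a flow see \cite{BLL}. We compare the patch with a true solution by a modulated energy, cf.\ \cite{Ser}, and conclude by a localized virial argument, cf.\ \cite{Nag}.

\subsection{Step 1 --- a bound that is uniform in the flow}
Fix $\ep_0:=1/(16C_*)$.
\begin{lem}\label{lem:smooth}
Assume \eqref{level} and let $t_0:=1/(16\rho)$. Then $T^*>t_0$, $|n(t)|_\infty\leq2/t$ on $(0,t_0]$, and $|n(t_0)|_\infty\leq8\rho$.
\end{lem}
\begin{proof}
Let $k(t):=\rho/(1-\rho t)$, so that $k'=k^2$, and let $f^N$ be the Dirichlet approximation of $n$. The function $g:=f^N-k$ is negative on the boundary of the disc, and inside it
\[
\pa_tg+\na\cdot\big((\bb+\bu)g\big)-\de g=k(n-k).
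\]
Hence $\frac d{dt}\int g_+\leq k\int(n-k)_+$. Integrate in time, let $N\to\infty$, and apply Gronwall's inequality. Since $k\leq2\rho$ on $[0,t_0]$, we get
\begin{equation}\label{tail}
\int(n(t)-2\rho)_+\,dx\leq2\ep_0,\qquad t\leq t_0,\ t<T^*.
\end{equation}
Now suppose that $|n(t)|_\infty\leq1/(2t)$ for some $t\leq t_0/2$. By proposition \ref{pro:max} the solution exists on $[t,2t]$, where $n\leq1/t$, and $I(t,2t)\leq\log2$. Split $n(t)=\min\{n(t),2\rho\}+(n(t)-2\rho)_+$. By \eqref{Lp}, \eqref{nash} and \eqref{tail},
\[
|n(2t)|_\infty\leq4\rho+\frac{2C_*\ep_0}t\leq\frac1{8t}+\frac1{8t}=\frac1{2(2t)}.
\]
Thus the assumption passes from $t$ to $2t$. It holds at $t=2^{-j}t_0$ for large $j$, because $n_0$ is bounded. Induction completes the proof.
\end{proof}

\subsection{Step 2 --- proof of the main theorem for higher-degree flows}
In this step $q\geq2$.
\begin{lem}[Halving the mass]\label{lem:half}
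There is $B_q$, depending only on $q$, with the following property. Let $\mu,D>0$, define $R$ by $\mu=8q\pi DR^2$, and assume that
\begin{equation}\label{halfcond}
AR^{q+1}\geq4,\qquad AR^{q-1}\geq B_qD.
\end{equation}
Put $\tau:=B_qA^{-1}R^{1-q}$. If $|n(s)|_1\leq\mu$, and the solution exists and satisfies $n\leq D$ on $[s,s+\tau]$, then $|n(s+\tau)|_1\leq\mu/2$.
\end{lem}
\begin{proof}
Let $\beta:=AR^q$, $\Lambda:=AR^{q+1}$ and $h_j:=H(z_j)$. Define
\[
\omega(h):=\frac1{\beta^2}\sum_{j=1}^q\Big(1+\frac{(h-h_j)^2}{\Lambda^2}\Big)^{-\frac q{q+1}},\qquad\varphi(x):=\int_{H(x)}^\infty\omega(h)\,dh.
\]
Since $q>1$, the function $\omega$ is integrable, and
\begin{equation}\label{phibound}
0\leq\varphi\lesssim_q\Lambda/\beta^2=A^{-1}R^{1-q}.
\end{equation}
Also $|\omega'|\leq\omega/\Lambda\leq\omega/4$. Because $\de H=0$ and $\na H=\bb$,
\begin{equation}\label{Lphi}
\cL\varphi=-\omega'(H)|\bb|^2-\omega(H)\big(|\bb|^2+\bu\cdot\bb\big)\leq-\tfrac12\omega(H)|\bb|^2+\omega(H)|\bu|^2.
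\end{equation}

We first bound $\omega(H)|\bb|^2$ from below outside the slow region $Z:=\{|\bb|<\beta\}$. This region is covered by the discs of radius $R$ about the $z_j$, so $|Z|\leq q\pi R^2$. Let $z\notin Z$ and write $|\bb(z)|=\sigma\beta$ with $\sigma\geq1$. Let $z_j$ be a root nearest to $z$, at distance $r$. Then $Ar^q\leq|\bb(z)|$, that is, $r\leq R\sigma^{1/q}$. Every $\xi$ on the segment from $z$ to $z_j$ satisfies $|\xi-z_l|\leq2|z-z_l|$ for all $l$, so $|F'(\xi)|\leq2^q|F'(z)|$. Therefore
\[
|H(z)-h_j|\leq2^qr|\bb(z)|\leq2^q\Lambda\sigma^{(q+1)/q},
\]
and
\[
\omega(H)|\bb|^2\geq\sigma^2\big(1+4^q\sigma^{2(q+1)/q}\big)^{-\frac q{q+1}}\geq\frac1{1+4^q}=:2\kappa\qquad\text{outside }Z.
\]
Next, \eqref{bathtub} gives $|\bu|^2\leq8qD^2R^2$. By \eqref{halfcond},
\[
\omega(H)|\bu|^2\leq8q^2D^2R^2/\beta^2\leq8q^2/B_q^2\leq\kappa/4
\]
if $B_q$ is large. Hence \eqref{Lphi} yields $\cL\varphi\leq-\frac34\kappa+\kappa\mathbf1_Z$, while $\int_Zn\leq q\pi R^2D=\mu/8$.

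Suppose that $|n(s+\tau)|_1>\mu/2$. Then the mass exceeds $\mu/2$ throughout $[s,s+\tau]$. Integrating \eqref{test} and letting $N\to\infty$, we find
\[
0\leq\int\varphi\,n(s+\tau)\,dx\leq\mu\sup\varphi-\kappa\tau\Big(\frac38-\frac18\Big)\mu.
\]
By \eqref{phibound} the right side is negative if $B_q$ is large, which is a contradiction.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:main}{\rm(i)}]
We claim that there is $A^*=A^*(q)$ such that, for $A\geq A^*$ and $0<\varrho\leq1$,
\begin{equation}\label{contract}
|n(s)|_\infty\leq\varrho\quad\Longrightarrow\quad|n(s+\tfrac12)|_\infty\leq\varrho/2.
\end{equation}
On $[s,s+\frac12]$ the solution exists, $n\leq D:=2\varrho$, and $I\leq\log2$. Put $\mu_j:=2^j\varrho/(8C_*)$. The corresponding radii in lemma \ref{lem:half} are given by $R_j^2=2^j/(128q\pi C_*)$. They do not depend on $\varrho$, and $\sum_{j\geq1}R_j^{1-q}<\infty$. So we can choose $A^*$ such that \eqref{halfcond} holds for every $j\geq1$ and
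\[
\sum_{j\geq1}B_qA^{-1}R_j^{1-q}\leq\frac14.
\]
Choose $J\geq1$ with $\mu_J\geq|n(s)|_1$, and apply lemma \ref{lem:half} successively for $j=J,J-1,\dots,1$. Whatever the initial mass, we obtain $|n(s+\frac14)|_1\leq\mu_0$. Then \eqref{nash} gives $|n(s+\frac12)|_\infty\leq4C_*\mu_0=\varrho/2$, which is \eqref{contract}.

By lemma \ref{lem:smooth}, $|n(t_0)|_\infty\leq8\rho$. Rescale by \eqref{scaling} with $\lambda^2=1/(8\rho)$. The density at the rescaled time $t_0$ is at most $1$, and the new amplitude $A(8\rho)^{-(q+1)/2}$ is at least $A^*$ if $C_q$ is large. Iterating \eqref{contract} gives global existence, and exponential decay of both $|n(t)|_\infty$ and $|n(t)|_1$. Together with lemma \ref{lem:smooth}, this proves \eqref{decay}.
\end{proof}

\subsection{Step 3 --- proof of the main theorem for the strain flow}
By \eqref{scaling} we may take $\bb=(-x_1,x_2)$. The next lemma places no restriction on the size of $\bu$ itself. Constants $C$ in this step are absolute.

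\begin{lem}[Spreading under a rough perturbation]\label{lem:spread}
Suppose that $t\geq s+2$, that $I(s,t)\leq1$, and that throughout $[s,t]$
\begin{equation}\label{increment}
|\bu(x)-\bu(y)|\leq\tfrac14(1+|x-y|),\qquad x,y\in\rr^2.
\end{equation}
Then $\|P_{s,t}\|_{p\to\infty}\leq Ce^{-(t-s)/(10p)}$ for $1\leq p<\infty$.
\end{lem}
\begin{proof}
Take $s=0$, and tile the plane by unit squares $Q$ parallel to the axes. Suppose first that $f(0)\geq0$ has mass $1$ and is supported in one of them. Write $f$ for $f^N$, and set
\[
\Phi(t):=\iint\phi(x-y)f(x,t)f(y,t)\,dxdy,\qquad\phi(\xi):=\exp\Big(\frac{\xi_1^2}{16}-\frac{\xi_2^2}8\Big).
\]
A computation gives
\[
2\de\phi+\bb\cdot\na\phi=-\Big(\frac14+\frac3{32}\xi_1^2+\frac18\xi_2^2\Big)\phi,\qquad|\na\phi|\leq\frac{|\xi|}4\phi.
\]
Since $\bb$ is linear, \eqref{increment} implies, with $\xi=x-y$,
\[
(\cL_x+\cL_y)\phi(x-y)\leq\Big(-\frac14-\frac3{32}|\xi|^2+\frac{|\xi|+|\xi|^2}{16}\Big)\phi\leq-\frac15\phi.
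\]
Applying \eqref{test} in each variable, we obtain $\Phi'\leq-\Phi/5$. If $x,y$ lie in the same square, then $e^{-1/8}\leq\phi(x-y)\leq e^{1/16}$. Consequently
\[
\sum_Q\Big(\int_Qf\,dx\Big)^2\leq e^{1/8}\Phi(t)\leq2e^{-t/5}.
\]
Poincar\'e's inequality on each square now gives $|f|_2^2\leq|\na f|_2^2+2e^{-t/5}$. By \eqref{energy}, the quantity $Y:=e^{-I}|f|_2^2$ satisfies $Y'\leq-2Y+4e^{-t/5}$, and $Y(1)\leq C$ by \eqref{nash}. Hence $|f(t)|_2\leq Ce^{-t/10}$ for $t\geq1$.

Let $N\to\infty$ and decompose a general datum over the squares. This gives $\|P_{0,t-1}\|_{1\to2}\leq Ce^{-t/10}$. Composing with $\|P_{t-1,t}\|_{2\to\infty}\leq C_*$ proves the case $p=1$. The general case follows by interpolation with $\|P_{0,t}\|_{\infty\to\infty}\leq e$.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:main}{\rm(iii)}]
Let $p'=p/(p-1)$. Scaling the amplitude to $1$ multiplies $|n_0|_p$ by $A^{-1/p'}$. Since $p'\leq2$ and $p^{p'}\leq2p$, condition (iii) implies that after scaling
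\[
\ep:=|n_0|_p\quad\text{satisfies}\quad p\ep\leq(2/C_1)^{1/2},
\]
provided $C_1\geq2$. Let $T_1:=\sup\{t<T^*:I(0,t)\leq1\}$. For $t<T_1$, \eqref{Lp} and \eqref{nash} give
\begin{equation}\label{short}
|n(t)|_p\leq e\,\ep,\qquad|n(t)|_\infty\leq C_*\ep\,t^{-1/p}.
\end{equation}
For $|x-y|\leq1$, split the integral defining $\bu(x)-\bu(y)$ at distance $2$ from $x$. By H\"older's inequality,
\[
|\bu(x)-\bu(y)|\leq C|n|_\infty+C\int_{|\xi|>2}\frac{n(x+\xi)}{|\xi|^2}d\xi\leq C|n|_\infty+C\big(\pi(p-1)\big)^{1/p'}|n|_p.
\]
For $1\leq t<T_1$ this is at most $Cp\ep$, which is less than $1/4$ if $C_1$ is large. Dividing a general segment into pieces of length at most $1$ gives \eqref{increment}. We may thus apply lemma \ref{lem:spread} with $s=1$ when $t\geq3$, and \eqref{short} when $t\leq3$, to find
\begin{equation}\label{long}
|n(t)|_\infty\leq C\ep\max\{1,t^{-1/p}\}\,e^{-t/(10p)},\qquad0<t<T_1.
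\end{equation}
Integration gives $I(0,t)\leq Cp\ep\leq1/2$ if $C_1$ is large. Since $I$ is continuous, $T_1=T^*$. Then \eqref{long} and proposition \ref{pro:max} give $T^*=\infty$ and \eqref{decay}.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:main}{\rm(ii)}]
Return to the original variables and let $p:=1+\log(e+M)\geq2$. By lemma \ref{lem:smooth} and H\"older's inequality,
\[
p\,|n(t_0)|_p^{p'}\leq p\,M^{1/(p-1)}\,8\rho\leq16e\,\rho\log(e+M).
\]
After enlarging $C_1$, part (iii) applies to the datum $n(t_0)$.
\end{proof}

\subsection{Step 4 --- blow-up below the threshold}
In this step $\bb$ is the model flow, so that $|\bb|=A|x|^q$. Put
\[
\psi(x):=e^{-|x|^2/R^2},\qquad\Gamma_q:=\sup_{\sigma>0}\frac{\sigma^{(q+1)/2}}{e^\sigma-1}<\infty.
\]
Note that $\Gamma_1=1$.

\begin{lem}[Localized virial]\label{lem:virial}
Let $|n_0|_1\leq M$ and $Y(t):=M-\int\psi n\,dx$. There is an absolute constant $C_v$ such that $T^*<\infty$ whenever, for some $R>0$ and $s<T^*$,
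\begin{equation}\label{virial}
\big(C_vM+2\Gamma_qAR^{q+1}\big)Y(s)<\frac{M(M-8\pi)}{2\pi}.
\end{equation}
\end{lem}
\begin{proof}
Both $\int(1-\psi)n$ and $M-|n|_1$ lie in $[0,Y]$. In particular, $|n|_1^2\geq M^2-2MY$. We have
\[
-\de\psi\leq4R^{-2},\qquad|\bb\cdot\na\psi|\leq2\Gamma_qAR^{q-1}(1-\psi),\qquad|R^2\na^2\psi+2\,\mathrm{Id}|\leq C(1-\psi).
\]
On the segment from $x$ to $y$, the function $1-\psi$ is largest at an endpoint. Hence
\[
-R^2\,\frac{(\na\psi(x)-\na\psi(y))\cdot(x-y)}{|x-y|^2}\geq2-C(1-\psi(x))-C(1-\psi(y)).
\]
Taking $\varphi=\psi$ in \eqref{weak}, we obtain
\[
R^2Y'\leq-\frac{M(M-8\pi)}{2\pi}+\big(C_vM+2\Gamma_qAR^{q+1}\big)Y.
\]
Under \eqref{virial}, $Y'$ stays below a negative constant after time $s$. Since $Y\geq0$, the solution cannot be global.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:blowup}{\rm(a)} and {\rm(c)}]
Let $n_0$ be a mollification of the centered disc of density $\rho$ and mass $M$. Its second moment $V$ is as close as we wish to $M^2/(2\pi\rho)$, and $Y(0)\leq V/R^2$. In case (a) we have $2AV<M(M-8\pi)/(2\pi)$, so \eqref{virial} holds for large $R$. In case (c), choose $R^2=C/\rho$ with $C$ so large that $(9\pi C_v+1)V/R^2<9\pi/2$. Then choose $c_q$ so that $2\Gamma_qAR^{q+1}\leq1$.
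\end{proof}

\begin{proof}[Proof of theorem \ref{thm:blowup}{\rm(b)}]
Scale so that $A=1$ and $\rho=1/T$. Then $T\geq1$ and $M\geq C_0T^5e^{2T}$.

\medskip\noindent{\bf A collapsing ellipse.}
Let $\sigma(\tau)$ solve $\sigma'=\sqrt{\sigma^2+4\tau}$, $\sigma(0)=0$. The solution is global, because the right side is Lipschitz in $\sigma$. For $0\leq t<T$, write $\tau=T-t$ and define
\[
a_1(t):=\sqrt{\frac M\pi}\,\frac{\sigma'(\tau)+\sigma(\tau)}2,\qquad a_2(t):=\sqrt{\frac M\pi}\,\frac{\sigma'(\tau)-\sigma(\tau)}2,\qquad D(t):=\frac1\tau.
\]
Then $a_1>a_2>0$, $\pi a_1a_2D=M$ and $\dot a_1-\dot a_2=-(a_1+a_2)$. The last two relations give
\begin{equation}\label{axes}
\frac{\dot a_1}{a_1}=-1-\frac{Da_2}{a_1+a_2},\qquad\frac{\dot a_2}{a_2}=1-\frac{Da_1}{a_1+a_2}.
\end{equation}
Let $\bar n$ equal $D$ on the ellipse $\{x_1^2/a_1^2+x_2^2/a_2^2\leq1\}$ and $0$ elsewhere, and let $\na\bar c=\na K*\bar n$. This field is classical:
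\[
\pa_1\bar c-i\pa_2\bar c=-D\,\frac{a_2x_1-ia_1x_2}{a_1+a_2}\ \text{ inside},\qquad
\pa_1\bar c-i\pa_2\bar c=-\frac{Da_1a_2}{z+\sqrt{z^2-a_1^2+a_2^2}}\ \text{ outside}.
\]
By \eqref{axes}, $\bar n$ solves $\pa_t\bar n+\na\cdot(\bar n\bar\bv)=0$ with $\bar\bv:=\bb+\na\bar c$.

At a boundary point $z=a_1\cos\alpha+ia_2\sin\alpha$, the square root equals $a_2\cos\alpha+ia_1\sin\alpha$. The derivative of the outer expression therefore has modulus at most $Da_1a_2/(a_2(a_1+a_2))\leq D$ on the boundary. By the maximum principle the same is true outside. Since $\na\bar c$ is continuous, we conclude that, in operator norm and regardless of the eccentricity,
\begin{equation}\label{lip}
|\na\bar\bv|_\infty\leq1+D.
\end{equation}

\medskip\noindent{\bf Comparison with a true solution.}
Let $n_0$ be a mollification of $\bar n(0)$. It has mass $M$, and $n_0\leq1/T$. By proposition \ref{pro:max}, the solution exists on $[0,T)$ and $n\leq D$. Its second moment is locally bounded there, by \eqref{test} with $\varphi=1+|x|^2$. Put
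\[
w:=n-\bar n,\qquad\na\theta:=\na K*w,\qquad E(t):=|\na\theta|_2^2.
\]
The function $w(0)$ has mean zero, is supported in a fixed ball, and is as small as we wish in $L^2$. So we can arrange that $E(0)\leq M/10$. Moreover,
\[
\pa_tw=\na\cdot\mathbf J,\qquad\mathbf J:=\na n-w\bar\bv-n\na\theta\in L^2_{loc}([0,T);L^2).
\]
Let $\Pi$ be the orthogonal projection of $L^2$ onto gradients. Then $\na\theta(t)-\na\theta(0)=-\int_0^t\Pi\mathbf J$, since both sides are curl free, have the same divergence, and lie in $L^2+L^4$. Thus $E$ is absolutely continuous, and $E'=-2\int\na\theta\cdot\mathbf J$. Using $w=-\de\theta$ and $\na\cdot\bar\bv=-\bar n$, we get
\[
E'=-2\int wn+2\int\na\theta\cdot(\na\bar\bv)\na\theta+\int(\bar n+2n)|\na\theta|^2.
\]
The integration by parts is justified by a cut-off, as $\na\theta\in H^1$ and $\bar\bv$ grows linearly. Now $-2wn\leq\bar n^2/2$ pointwise, so \eqref{lip} gives
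\[
E'\leq(2+5D)E+\tfrac12MD.
\]
By Gronwall's inequality,
\begin{equation}\label{Ebound}
E(T-\tau)\leq e^{2T}\Big(\frac T\tau\Big)^5\Big(E(0)+\frac M{10}\Big)\leq\frac{M^2}{5C_0\tau^5}.
\end{equation}

\medskip\noindent{\bf Conclusion.}
Take $R^2=M$ in lemma \ref{lem:virial}. We have $|\na\psi|_2^2=\pi$, and $\int(1-\psi)\bar n\leq Ma_1^2/R^2=a_1^2$. By \eqref{Ebound},
\[
Y(T-\tau)\leq a_1^2+\Big|\int\na\psi\cdot\na\theta\,dx\Big|\leq M\Big(\frac{\sigma'(\tau)^2}\pi+\frac1{\sqrt{C_0\tau^5}}\Big).
\]
Since $\sigma'(0)=0$, we can fix an absolute $\tau\in(0,1)$, and then an absolute $C_0\geq16\pi$, such that $(C_v+2)Y(T-\tau)<M/(4\pi)$. As $M\geq16\pi$, condition \eqref{virial} holds at $s=T-\tau$, and the solution blows up.
\end{proof}

\appendix
\section{}
Here we prove the propositions of section 2. The only point that is not standard is uniqueness for a drift of superlinear growth.

\subsection{Proof of proposition \ref{pro:lin}}
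{\bf Existence and bounds.} In a disc, \eqref{lin} reads $\pa_tf+(\bb+\bu)\cdot\na f-mf=\de f$ and has bounded coefficients. Its Dirichlet solution is a strong solution for $t>s$. The maximum principle gives positivity, monotonicity in $N$, and the $L^\infty$ bound in \eqref{Lp}. For $f^N\geq0$ the outer normal derivative is nonpositive, which gives \eqref{test}. The choice $\varphi=1$ gives the $L^1$ bound, and interpolation gives the other $L^p$ bounds. The identity
\[
\frac d{dt}|f^N|_2^2=-2|\na f^N|_2^2+\int m\,(f^N)^2dx
\]
gives \eqref{energy} and the gradient bound in \eqref{Lp}.

Following Nash \cite{Nash}, we combine \eqref{energy} with $|f|_2^4\leq C|\na f|_2^2|f|_1^2$ to obtain \eqref{nash} for $(p,r)=(1,2)$. The adjoint equation $-\pa_tg=\cL g$ satisfies the same energy identity in reversed time, and its $L^1$ norm grows at most by $e^I$. So the case $(2,\infty)$ follows by duality. Composition and interpolation give the remaining cases. All the bounds are independent of $N$ and $\bb$. The monotone limit $N\to\infty$, applied to the positive and negative parts of the datum, solves \eqref{lin} and inherits them.

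\medskip\noindent{\bf Uniqueness.} Constants here may depend on $F$ and $m$. For $\zeta=\zeta_1+i\zeta_2$, define
\[
G(\zeta):=\int_1^\infty e^{-|\zeta+\sigma|^2/(4\sigma)}\,\frac{d\sigma}\sigma.
\]
This function is smooth and positive. The integrand $k=\sigma^{-1}e^{-|\zeta+\sigma|^2/(4\sigma)}$ solves $\pa_\sigma k=(\de+\pa_{\zeta_1})k$, so $(\de+\pa_{\zeta_1})G\leq0$. The integral over $(0,\infty)$ equals $2e^{-\zeta_1/2}K_0(|\zeta|/2)$, where $K_0$ is the modified Bessel function. Hence
\begin{equation}\label{Gbound}
G(\zeta)\leq C|\zeta|^{-1/2}e^{-(|\zeta|+\zeta_1)/2}.
\end{equation}
Since $F$ is holomorphic,
\[
(\de+\bb\cdot\na)(G\circ F)=|F'|^2\,\big((\de+\pa_{\zeta_1})G\big)\circ F\leq0.
\]
Let $\nu:=q/(q+1)$, $g:=(G\circ F)^\nu$ and $\ell:=\na\log(G\circ F)$. It follows that
\[
\cL g\leq\big(-\nu(1-\nu)|\ell|^2+\nu|\bu||\ell|\big)g,\qquad\na g=\nu g\ell.
\]
Let $\eta(x)=\eta_0(x/R)$, $R\geq1$, be a smooth cut-off that equals $1$ for $|x|\leq R$ and vanishes for $|x|\geq2R$. Put $\chi:=g\eta^2$. We absorb the terms linear in $\ell$ into $-\nu(1-\nu)|\ell|^2\chi$ and obtain
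\[
\cL\chi\leq C\chi+CR^{q-1}g\,\mathbf1_{\{R\leq|x|\leq2R\}}.
\]

On a large circle $|x|=r$ we have $|F|\asymp r^{q+1}$, and the derivative of $\vartheta=\arg F$ with respect to the polar angle is close to $q+1$. So \eqref{Gbound} gives
\[
\int_{|x|=r}g\,dS\leq Cr^{1-q/2}\int_0^{2\pi}e^{-cr^{q+1}(1+\cos\vartheta)}d\vartheta\leq Cr^{\frac12-q}.
\]
Also, $\max_{|x|=r}w^2\leq C\int_{|x|=r}(w^2+|\na w|^2)\,dS$ for $w\in H^1$ and almost every $r\geq1$. Consequently, for large $R$,
\[
R^{q-1}\int_{R\leq|x|\leq2R}gw^2dx\leq CR^{-1/2}\|w\|_{H^1}^2.
\]
Now let $w\in L^2(s,T;H^1)$ solve \eqref{lin} with $w(s)=0$. Testing with $w\chi$ yields
\[
\frac d{dt}\int w^2\chi\,dx\leq\int w^2(\cL\chi+m\chi)\,dx\leq C\int w^2\chi\,dx+CR^{-1/2}\|w\|_{H^1}^2.
\]
Apply Gronwall's inequality and let $R\to\infty$. Since $g>0$, we get $w=0$. \qed

\subsection{Proof of proposition \ref{pro:max}}
Let $n_0\leq\rho$ and $T\leq1/(4\rho)$. The set $X$ of functions on $\rr^2\times[0,T]$ with $0\leq m\leq2\rho$ and $|m(t)|_1\leq M$ is complete in the metric of $L^\infty(0,T;L^{4/3})$. By \eqref{Lp}, the map $m\mapsto f$, $f(t)=P_{0,t}n_0$, sends $X$ into itself.

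Given $m_1,m_2\in X$, the difference $f_1^N-f_2^N$ solves the Dirichlet problem associated with $m_1$, with zero datum and source
\[
-(\bu_1-\bu_2)\cdot\na f_2^N+(m_1-m_2)f_2^N.
\]
The Hardy-Littlewood-Sobolev inequality gives $|\bu_1-\bu_2|_4\leq C|m_1-m_2|_{4/3}$. So the $L^{4/3}$ norm of the source is at most $C(|\na f_2^N|_2+\rho)|m_1-m_2|_{4/3}$. Duhamel's formula and \eqref{Lp} yield, as $N\to\infty$,
\[
\sup_t|f_1-f_2|_{4/3}\leq C\big(\sqrt{M\rho T}+\rho T\big)\sup_t|m_1-m_2|_{4/3}.
\]
The map is thus a contraction for a time $T$ that depends only on $M$ and $\rho$. By proposition \ref{pro:lin}, every weak solution is a fixed point, for a suitable $\rho$. This proves existence, uniqueness and the continuation criterion.

Finally, if $|n(s)|_\infty\leq\rho$, then \eqref{Lp} gives $\pa_tI(s,t)=|n(t)|_\infty\leq\rho e^{I(s,t)}$. Hence $e^{-I(s,t)}\geq1-\rho(t-s)$, and \eqref{maxp} follows. \qed

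\subsection{Proof of proposition \ref{pro:L1}}
Let $n_j$ be the solution with datum $\min\{n_0,j\}$. Fix $0<s<T$. By \eqref{decay} and \eqref{Lp}, the $n_j$ are bounded in $L^\infty(s,T;L^1\cap L^\infty)\cap L^2(s,T;H^1)$. By the equation, $\pa_tn_j$ is bounded in $L^2(s,T;H^{-1}_{loc})$. The Aubin-Lions lemma and a diagonal argument give a subsequence that converges to some $n$ in $L^2_{loc}(\rr^2\times(0,\infty))$.

The part of $\na K*n_j$ that comes from distances larger than $R$ is at most $M/(2\pi R)$. Therefore $\na K*n_j\to\na K*n$ in $L^2_{loc}$, and $n$ is a weak solution on every $[s,T]$ that satisfies \eqref{decay}. By \eqref{weak}, $|\frac d{dt}\int\varphi n_j|$ is bounded uniformly in $j$ and $t$ for each $\varphi\in C_c^\infty$. Hence $n(t)\to n_0$ in distributions as $t\downarrow0$. \qed

\end{document}
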